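\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\MH}{MH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cov}{Cov}

\title{Magnitude homology and the second phase transition of diagonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

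\begin{document}
\maketitle

\begin{abstract}
Asao, Hiraoka and Kanazawa proved that the Erd\H os--R\'enyi graph $G_{n,p}$ has off-diagonal magnitude homology when $n^{-1}\ll p\ll n^{-3/4}$, and has none when $p\ge((3+\eps)\log n/n)^{1/3}$. They left open whether there is a threshold in between. We determine this threshold for rational coefficients. It lies at $np^2=\frac54\log n+\frac34\log\log n$, and we compute the limiting probability in the critical window. For integer coefficients, we prove that $G_{n,p}$ is non-diagonal from $p\gg n^{-1}$ up to this threshold, and diagonal for $p\ge Cn^{-2/5}(\log n)^{1/5}$. In the remaining range the off-diagonal groups are finite, and they vanish in all lengths $\ell$ with $400\,\ell^2\log n\le np^2$.
\end{abstract}

\section{Introduction}

The \emph{magnitude} of a graph is a power series invariant due to Leinster~\cite{L19}. Hepworth--Willerton~\cite{HW17} refined it to a bigraded abelian group $\MH_{k,\ell}(G)$, the \emph{magnitude homology}, and called $G$ \emph{diagonal} if $\MH_{k,\ell}(G)=0$ for all $k\ne\ell$. Examples include trees and joins~\cite{HW17}, pawful graphs~\cite{Gu}, and, by recent work of Misawa--Nishimura--Saito--Tanaka~\cite{MNST}, all weakly modular graphs. Ivanov--Mukoseev~\cite{IM} showed that diagonality means that the distance algebra is Koszul over every field. It consists of infinitely many conditions, and Koizumi~\cite{Ko} showed that no bounded range of homological degrees suffices to test it.

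Asao--Hiraoka--Kanazawa~\cite{AHK} studied diagonality for the Erd\H os--R\'enyi graph $G_{n,p}$, in which each pair of $n$ vertices is an edge independently with probability $p$. They found that diagonality is lost at $p=1/n$ and that $G_{n,p}$ is non-diagonal asymptotically almost surely (a.a.s.) for $n^{-1}\ll p\ll n^{-3/4}$~\cite[Theorem~1.7]{AHK}. Using pawful graphs, they also showed that, for fixed $\eps>0$, it is diagonal a.a.s.\ for
\begin{equation}\label{eq:AHK}
p\ge\Bigl(\frac{(3+\eps)\log n}{n}\Bigr)^{1/3}
\end{equation}
\cite[Theorem~1.8]{AHK}. They left open the behavior in between, including the existence of a second threshold. To our knowledge this gap has not been narrowed since. The thresholds of Giusti--Menara~\cite{GM} concern a different theory, eulerian magnitude homology.

In this article we improve both ends of the gap, and close it for rational coefficients. We begin with a deterministic criterion, proved in Section~\ref{sec:alg}. Write $N[x]$ and $N[T]$ for the closed neighborhoods of a vertex and of a set of vertices, and put
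\begin{align*}
\Lambda(x,x')&=N[x]\cap N[x'],\\
\Theta(x,x',x'')&=N[\Lambda(x,x')]\cap N[\Lambda(x,x'')]\cap N[\Lambda(x',x'')].
\end{align*}
For $T\subset V(G)$ and $z\in V(G)$, let $\Gamma_z(T)$ be the graph on $T$ in which distinct $x,x'$ are adjacent if $\Lambda(x,x')$ meets $N[z]$. We call $T$ \emph{linked} if it is nonempty and $\Gamma_z(T)$ is connected for every $z$. It is \emph{dominating} if $N[T]=V(G)$.

\begin{thm}\label{thm:crit}
Suppose that $\Lambda(x,x')$ is linked for all vertices $x,x'$, equal or not, and that $\Theta(x,x',x'')$ is linked and dominating for all distinct vertices $x,x',x''$. Then $G$ is diagonal.
\end{thm}

We turn to random graphs. Call $G$ \emph{rationally diagonal} if $\rk\MH_{k,\ell}(G)=0$ for all $k\ne\ell$. Our main result gives the probability of this event at every density above the first phase transition.

\begin{thm}\label{thm:Q}
If $np\to\infty$, then
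\[
\P(G_{n,p}\text{ is rationally diagonal})=\exp\Bigl(-\tfrac12n^4p^3e^{-2np^2}\Bigr)+o(1).
\]
Moreover, a.a.s.\ $G_{n,p}$ is rationally diagonal if and only if $\rk\MH_{2,3}(G_{n,p})=0$.
\end{thm}

\begin{cor}\label{cor:window}
Let $np\to\infty$, and write $np^2=\frac54\log n+\frac34\log\log n+c_n$. Then
\[
\lim_{n\to\infty}\P(G_{n,p}\text{ is rationally diagonal})=
\begin{cases}
0,&c_n\to-\infty,\\
\exp\bigl(-\frac{5\sqrt5}{16}e^{-2c}\bigr),&c_n\to c\in\R,\\
1,&c_n\to\infty.
\end{cases}
\]
In particular, $G_{n,p}$ is non-diagonal a.a.s.\ if $c_n\to-\infty$.
\end{cor}

The transition thus occurs before the diameter drops to two, which happens at $np^2\sim2\log n$. The next two theorems concern integer coefficients. The first lowers the exponent in~\eqref{eq:AHK}. The second shows that, in any fixed range of lengths, Corollary~\ref{cor:window} gives the correct order of the threshold over $\Z$ too.

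\begin{thm}\label{thm:Z}
There is a constant $C$ such that $G_{n,p}$ is diagonal a.a.s.\ whenever $p\ge Cn^{-2/5}(\log n)^{1/5}$.
\end{thm}

\begin{thm}\label{thm:L}
Let $L=L(n)$ be a positive integer with $np^2\ge400L^2\log n$. Then a.a.s.\ $\MH_{k,\ell}(G_{n,p})=0$ for all $\ell\le L$ and all $k\ne\ell$.
\end{thm}

\begin{rem}
One would like Theorem~\ref{thm:Q} to hold with ``diagonal'' in place of ``rationally diagonal''. We have not proved or disproved this. What remains is a question about torsion. For $p$ from the critical window up to the bound of Theorem~\ref{thm:Z}, we do not exclude finite off-diagonal groups in lengths $\ell>(np^2/(400\log n))^{1/2}$.
\end{rem}

The proofs build on several earlier ideas. We work with the causal poset of Tajima--Yoshinaga~\cite{TY}, which grew out of the complexes of Asao--Izumihara~\cite{AI}. Theorem~\ref{thm:crit} is proved by an induction in the style of Koszul filtrations~\cite{CTV}; a different recursion of this kind appears in~\cite{MNST}. Theorem~\ref{thm:Q} uses Garland's method~\cite{Ga}, which Kahle~\cite{Ka} applied to the rational cohomology of random flag complexes. Here the dimension is unbounded, and we obtain uniform estimates because distant levels of the poset are conditionally independent. Dymara--Januszkiewicz~\cite{DJ} exploit the analogous feature of buildings. Theorem~\ref{thm:L} uses sprinkling and a determinant bound on torsion, following the approach of Hoffman--Kahle--Paquette~\cite{HKP} to random simplicial complexes.

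Section~\ref{sec:not} fixes notation. Section~\ref{sec:alg} contains the deterministic results, and Section~\ref{sec:prob} proves the theorems on random graphs.

\section{Notations for magnitude homology and the causal poset}\label{sec:not}

\subsection{Graph}
Graphs are finite, simple and undirected, with vertex set $V$ and path metric $d$. We write $x\sim y$ if $d(x,y)=1$, and $x\simeq y$ if $d(x,y)\le1$. The set of neighbors of $x$ is $N(x)$, and $c(x,y)=|N(x)\cap N(y)|$. A \emph{walk of length $\ell$} is a tuple $(x_0,\dots,x_\ell)$ with $x_{i-1}\simeq x_i$ for all $i$. Thus a walk may have stationary steps.

\begin{df}
The \emph{skips} of an induced path $(x,a,b,y)$ are the pairs $\{x,b\}$ and $\{a,y\}$. The path is \emph{rigid} if $c(x,b)=c(a,y)=1$.
\end{df}

When counting paths, we identify a path with its reversal. An induced path is determined by its vertex set, so two different ones share at most one skip.

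\subsection{Magnitude homology}
The \emph{length} of a tuple $(x_0,\dots,x_k)$ is $\sum_id(x_{i-1},x_i)$. Let $\MC^{a,b}_{k,\ell}(G)$ be the free abelian group on the tuples of length $\ell$ with $a=x_0\ne x_1\ne\dots\ne x_k=b$. The differential is $\partial=\sum_{i=1}^{k-1}(-1)^i\partial_i$, where $\partial_i$ omits $x_i$ if this preserves the length, and is zero otherwise. The homology is $\MH^{a,b}_{k,\ell}(G)$, and $\MH_{k,\ell}(G)=\bigoplus_{a,b}\MH^{a,b}_{k,\ell}(G)$. These groups vanish for $k>\ell$. Homology with coefficients is defined in the usual way.

\subsection{The causal poset}
Order $P=V\times\Z$ by
\[
(x,s)\le(y,t)\iff d(x,y)\le t-s,
\]
and call $t$ the \emph{level} of $(y,t)$. For $\ell\ge1$ and $d(a,b)\le\ell$, let $\Delta_\ell(a,b)$ be the order complex of the open interval between $(a,0)$ and $(b,\ell)$. It is pure of dimension $\ell-2$, and its facets correspond to the walks of length $\ell$ from $a$ to $b$. We call it \emph{spherical over} a ring $\Bbbk$ if $\tH_i(\Delta_\ell(a,b);\Bbbk)=0$ for $i\ne\ell-2$. The complex $\Delta_1(a,b)=\{\emptyset\}$ is spherical.

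\section{The causal poset and diagonality of graphs}\label{sec:alg}

\subsection{Reduction to order complexes}
The following proposition is a combinatorial form of the change of rings between the distance algebra and its Rees algebra (cf.~\cite{CX}).

\begin{prop}\label{prop:red}
Let $\Bbbk$ be $\Z$ or a field. Suppose that $\Delta_\ell(a,b)$ is spherical over $\Bbbk$ whenever $1\le\ell\le L$ and $d(a,b)\le\ell$. Then $\MH_{k,\ell}(G;\Bbbk)=0$ for all $\ell\le L$ and $k\ne\ell$.
\end{prop}

\begin{proof}
All coefficients are in $\Bbbk$. Fix $a,b$ and $\ell\ge1$ with $d(a,b)\le\ell$. Let $D_k$ be the free module on the chains
\[
(a,0)=(x_0,t_0)<\dots<(x_k,t_k)=(b,\ell),
\]
with the alternating sum of the inner omissions as differential. Then $H_k(D)=\tH_{k-2}(\Delta_\ell(a,b))$. Put $y_i=t_i-\sum_{h\le i}d(x_{h-1},x_h)$, so that $0=y_0\le\dots\le y_k$. An omission cannot decrease $y_k$. Hence the chains with $y_k\ge s$ span a subcomplex $F^s$.

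Let $\mathcal X$ be the simplicial module spanned by all tuples from $a$ to $b$ of length $\ell-s$, with repetitions allowed. Let $\mathcal Y$ be the one spanned by all integer tuples $0=y_0\le\dots\le y_k=s$. In both, a degeneracy repeats an entry, and a face map omits an entry, giving zero if the result is not a generator. A pair of generators is nondegenerate exactly when the corresponding $t_i$ increase strictly. So $F^s/F^{s+1}$ is the normalized complex of $\mathcal X\otimes\mathcal Y$.

The normalized complex of $\mathcal X$ is $\MC^{a,b}_{*,\ell-s}$. That of $\mathcal Y$ is $\Bbbk$ in degree $s$ for $s=0,1$. For $s\ge2$ it is a shift of the augmented chain complex of the simplex on $\{1,\dots,s-1\}$, and is contractible. The Eilenberg--Zilber theorem now shows that $F^2$ is acyclic, that $H_k(F^1)=\MH^{a,b}_{k-1,\ell-1}$, and that $H_k(D/F^1)=\MH^{a,b}_{k,\ell}$. We obtain an exact sequence
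\[
\tH_{k-2}(\Delta_\ell(a,b))\longrightarrow\MH^{a,b}_{k,\ell}\longrightarrow\MH^{a,b}_{k-2,\ell-1}.
\]
For $k<\ell$, the left term vanishes by assumption, and the right term vanishes by induction on $\ell$. The case $\ell=0$ is trivial.
\end{proof}

\subsection{A criterion for non-diagonality}
The next lemma adapts the known off-diagonal class of the $5$-cycle (\cite{HW17}, \cite[Theorem~1.5]{AHK}).

\begin{lem}\label{lem:rigid}
If $(x,a,b,y)$ is a rigid path and there is another walk of length $3$ from $x$ to $y$, then $\rk\MH_{2,3}(G)\ge1$.
\end{lem}

\begin{proof}
Let $\phi\colon\MC_{2,3}^{x,y}(G)\to\Z$ be the sum of the coefficients of $(x,a,y)$ and $(x,b,y)$. By rigidity, these two tuples occur in the boundary of no generator other than $(x,a,b,y)$, where they have opposite signs. Thus $\phi\circ\partial=0$, and it suffices to find a cycle on which $\phi$ equals $1$. If $d(x,y)=2$, take $(x,a,y)$. If $d(x,y)=3$, the other walk is a shortest path $(x,a',b',y)$. Rigidity gives $a'\ne a$, and we take $(x,a,y)-(x,a',y)$.
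\end{proof}

\subsection{A criterion for diagonality}
We now prepare the proof of Theorem~\ref{thm:crit}. A \emph{module} is a functor $M$ from $P$ to abelian groups. For $w\in P$, let $H_i(M;w)$ be the homology of the complex with $i$th term
\[
\bigoplus_{w_0<\dots<w_i=w}M(w_0).
\]
The differential is the alternating sum of the omissions of $w_0,\dots,w_{i-1}$, where omitting $w_0$ also applies the map $M(w_0)\to M(w_1)$. A short exact sequence of modules gives a long exact sequence in homology.

Say that $M$ is \emph{$r$-regular up to level $L$} if $H_i(M;(y,t))=0$ whenever $i+r<t\le L$. For a fixed $L$, an $r$-regular module is $(r+1)$-regular, and an exact sequence $0\to M'\to M\to M''\to0$ has the following properties.
\begin{itemize}
\item[(a)] If $M'$ and $M''$ are $r$-regular, so is $M$.
\item[(b)] If $M$ is $r$-regular and $M'$ is $(r+1)$-regular, then $M''$ is $r$-regular.
\end{itemize}

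For $T\subset V$, let $I_T^r$ be the module equal to $\Z$ at the points $(y,t)$ with $d(T,y)\le t-r$ and zero elsewhere, with identity maps between its nonzero values. Let $S_x^r$ be $\Z$ at $(x,r)$ and zero elsewhere. The module $I^r_{\{x\}}$ is $r$-regular, since its complex at any $w>(x,r)$ is the augmented chain complex of a cone. Also, for $\ell\ge\max\{1,d(a,b)\}$,
\begin{equation}\label{eq:simple}
H_i(S_a^0;(b,\ell))=\tH_{i-2}(\Delta_\ell(a,b);\Z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Linked sets are nonempty, so $G$ has diameter at most two. By~\eqref{eq:simple} and Proposition~\ref{prop:red}, it is enough to prove the following for every $L$: \emph{the modules $S_x^0$ for $x\in V$, and $I_T^0$ for linked $T$, are $0$-regular up to level $L$.}

This is trivial for $L\le0$. Assume it for $L-1$, and let ``regular'' mean regular up to level $L$. Translating the levels, we know that $S_x^r$ and $I_T^r$ are $r$-regular for all $r\ge1$ and all linked $T$. Since $N[x]=\Lambda(x,x)$ is linked, (b) and the exact sequence
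\[
0\to I^1_{N[x]}\to I^0_{\{x\}}\to S_x^0\to0
\]
show that $S_x^0$ is $0$-regular.

Now let $T$ be linked, and let $K$ be the kernel of the surjection $\bigoplus_{x\in T}I^0_{\{x\}}\to I_T^0$. By (b), it suffices to show that $K$ is $1$-regular. The group $K(y,t)$ consists of the integer combinations of $\{x\in T\mid d(x,y)\le t\}$ with coefficient sum zero.

Say that a pair $e=\{x,x'\}\subset T$ is \emph{present} at $(y,t)$ if $d(\Lambda(x,x'),y)\le t-1$. No pair is present when $t\le0$. The present pairs are the pairs in $T\cap N[y]$ when $t=1$, the edges of $\Gamma_y(T)$ when $t=2$, and all pairs in $T$ when $t\ge3$. Since $T$ is linked, the differences $x-x'$ of the present pairs span $K(y,t)$ in every case.

Fix $x_0\in T$, and list the pairs in $T$ as $e_1,e_2,\dots$, starting with all those that contain $x_0$. Let $K_j\subset K$ be spanned at each point by the differences of the present pairs among $e_1,\dots,e_j$, and let $K_0=0$. For $e_j=\{x,x'\}$, sending $1$ to the class of $x-x'$ gives an exact sequence
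\[
0\to M_j\to I^1_{\Lambda(x,x')}\to K_j/K_{j-1}\to0.
\]
Here $M_j$ is $\Z$ at the points where $e_j$ is present and its ends are joined by a path of earlier present pairs, and is zero elsewhere. The middle term is $1$-regular. By (a) and (b), it remains to show that $M_j$ is $2$-regular.

If $x_0\in e_j$, then $M_j=0$. Otherwise put $\Theta=\Theta(x_0,x,x')$. For $z\in\Theta$, all three pairs in $\{x_0,x,x'\}$ are present at $(z,2)$. Hence $I^2_\Theta\subset M_j$, and this submodule is $2$-regular because $\Theta$ is linked. Since $\Theta$ is dominating, $M_j/I^2_\Theta$ is supported on levels $1$ and $2$. It is therefore an extension of a direct sum of modules $S^1_y$ by a direct sum of modules $S^2_y$. These are all $2$-regular, so $M_j$ is $2$-regular by (a).
\end{proof}

\section{Diagonality of Erd\H os--R\'enyi graphs}\label{sec:prob}

Throughout this section $G=G_{n,p}$, the number $n$ is large, and
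\[
\lam=np^2,\qquad\mu=\tfrac12n^4p^3e^{-2\lam}.
\]
The constants in $O(\cdot)$, $\Omega(\cdot)$ and $\asymp$ never depend on the length $\ell$. We use the Chernoff and Bernstein inequalities and the method of moments as in~\cite{JLR}.

\subsection{Diagonality over the integers}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
By~\eqref{eq:AHK} with $\eps=1$, we may assume that $\lam p=np^3\le4\log n$. We have $n^2p^5\ge C^5\log n$ and $\lam\ge n^{1/5}$. A.a.s.\ all degrees lie in $[np/2,2np]$, and $\lam/2\le c(x,y)\le2\lam$ for all $x\ne y$. When we expose the edges at a few vertices below, we consider only outcomes satisfying these bounds at those vertices. We verify the hypotheses of Theorem~\ref{thm:crit} in three steps.

\emph{Step 1: a.a.s.\ every vertex has $\Omega(\log^2n)$ neighbors in every set $\Theta(x,x',x'')$.}
Expose the edges at $x,x',x''$ and at a given vertex $w$. Choose disjoint subsets of $\Lambda(x,x')$, $\Lambda(x,x'')$ and $\Lambda(x',x'')$, each of size $\lfloor\lam/7\rfloor$ and avoiding $x,x',x'',w$. At least $np/3$ neighbors of $w$ lie outside these subsets and differ from $x,x',x''$. Independently, each of them has a neighbor in all three subsets with probability $\Omega(\min\{1,\lam p\}^3)$, and then it belongs to $\Theta(x,x',x'')$. The expected number of these vertices is
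\[
\Omega\bigl(\min\{np,(n^2p^5)^2\}\bigr)=\Omega(\log^2n).
\]
The Chernoff bound and a union bound finish this step.

\emph{Step 2: a.a.s.\ the sets $\Theta(x,x',x'')$ and $N[x]$ are linked.}
Let $e(S,Y)$ count the pairs $(s,y)\in S\times Y$ with $s\sim y$. Bernstein's inequality, with a union bound over the at most $n^{|S|+|Y|}$ choices of given sizes, shows that a.a.s.
\begin{equation}\label{eq:disc}
\bigl|e(S,Y)-p|S||Y|\bigr|\le\tfrac12p|S||Y|+O\bigl((|S|+|Y|)\log n\bigr)
\end{equation}
for all $S,Y\subset V$. Let $T$ be one of the sets in question, and let $z\in V$. Consider the bipartite graph given by adjacency between disjoint copies of $T$ and $N(z)$. By Step 1 and the bounds on $c(x,y)$, its minimum degree is at least some $D=\Omega(\log^2n)$. A component with sides $S,Y$ has $e(S,Y)\ge D\max\{|S|,|Y|\}$, so~\eqref{eq:disc} gives $\min\{|S|,|Y|\}\ge D/(2p)$. If there were a second component with sides $S',Y'$, then~\eqref{eq:disc} would give $e(S,Y')>0$, a contradiction. So this bipartite graph is connected, and hence so is $\Gamma_z(T)$.

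\emph{Step 3: a.a.s.\ $\Lambda(x,x')$ is linked for all $x\ne x'$.}
Fix $z$ and expose the edges at $x,x',z$. If $z\simeq x$ or $z\simeq x'$, then $\Gamma_z(\Lambda(x,x'))$ is complete. Otherwise put $\Lambda_0=N(x)\cap N(x')$ and $Y=N(z)\setminus\Lambda_0$. Then $|Y|\ge np/3$, and the edges between $\Lambda_0$ and $Y$ are unexposed. Split $\Lambda_0$ into two parts, the smaller of size $s$, where $1\le s\le\lam$. The probability that no vertex of $Y$ has a neighbor in both parts is at most
\[
\exp\bigl(-\Omega(np\min\{1,sp\}\min\{1,\lam p\})\bigr).
\]
The expression inside $\Omega$ equals $sn^2p^5$ if $\lam p\le1$, and is at least $s\lam/(4\log n)$ otherwise. For large $C$ the probability is thus at most $n^{-10s}$. Summing over the splittings, $\Gamma_z(\Lambda_0)$ is connected with probability $1-O(n^{-9})$.

If $x\sim x'$, we must also attach $x$ and $x'$ to $\Lambda_0$. The vertex $x$ has a neighbor in $\Lambda_0$ in the graph $\Gamma_z(\Lambda(x,x'))$ as soon as $N(x)\cap N(z)$ meets $\Lambda_0$ or sends an edge to it. This fails with probability at most $e^{-p\lam^2/4}\le n^{-10}$, and the same holds for $x'$. A union bound over $x,x',z$ completes the proof.
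\end{proof}

\subsection{Non-diagonality below the threshold}
Let $X$ be the number of rigid paths in $G$. The two skips of a path are disjoint, so
\begin{equation}\label{eq:EX}
\E X\le\tfrac12n^4p^3(1-p^2)^{2(n-4)}=O(\mu).
\end{equation}

\begin{lem}\label{lem:poisson}
Suppose that $p\ge n^{-3/5}$ and $\lam\le\frac32\log n$. If $\mu\to\infty$, then $X\ge1$ a.a.s. If $\mu\to\mu_0\in(0,\infty)$, then $\P(X=0)\to e^{-\mu_0}$.
\end{lem}

\begin{proof}
Fix $k$. Consider $k$ different paths on four vertices of $V$ that can be rigid simultaneously. Suppose that together they have $v$ vertices, $e$ edges and $f$ different skips. If they are all rigid, no other vertex is adjacent to both members of a skip. As $np^3\to0$, they are all rigid with probability at most
\[
p^e\bigl(1-fp^2+O(p^3)\bigr)^{n-v}=(1+o(1))p^ee^{-f\lam}.
\]
This is asymptotically exact for vertex-disjoint paths. Hence disjoint $k$-tuples contribute $(1+o(1))\mu^k$ to the $k$th factorial moment of $X$.

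Each of the finitely many other overlap patterns contributes $O(n^vp^ee^{-f\lam})$. Add the paths one at a time. The quantity $n^vp^ee^{-f\lam}$ is multiplied as follows.
\begin{enumerate}
\item A path disjoint from the earlier ones gives the factor $2\mu$.
\item A path that meets the earlier ones and has two new skips gives at most $2\mu/n$, since it has fewer old edges than old vertices.
\item A path with exactly one old skip gives at most $npe^{-\lam}$. Indeed, rigidity determines the middle vertex of that skip. So there is at most one new vertex, and it comes with a new edge.
\item A path with two old skips gives at most $1$. These skips belong to two different earlier paths, which meet each other, so case (2) or (3) has already occurred.
\end{enumerate}
We have $npe^{-\lam}=o(\mu)$, because $\mu/(npe^{-\lam})=\frac12n^2\lam e^{-\lam}\to\infty$. It follows that the $k$th factorial moment is $(1+o(1))\mu^k$ for every $k$ if $\mu\to\mu_0$, and for $k=1,2$ if $\mu\to\infty$. The method of moments and Chebyshev's inequality give the two assertions.
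\end{proof}

\begin{prop}\label{prop:lower}
Suppose that $np\to\infty$. If $\mu\to\infty$, then $\rk\MH_{2,3}(G)\ge1$ a.a.s. If $\mu\to\mu_0\in(0,\infty)$, then $\P(X=0)\to e^{-\mu_0}$, and a.a.s.\ $X\ge1$ implies $\rk\MH_{2,3}(G)\ge1$.
\end{prop}

\begin{proof}
Suppose first that $p\le n^{-3/5}$, so that $\mu\to\infty$. By the standard second moment estimate for subgraph counts~\cite[Section~3.1]{JLR}, a.a.s.\ there are $\Omega((np)^5)$ cycles of length $5$. The expected number of those having a chord, or an outside vertex adjacent to two of their vertices, is $O((np)^5(p+\lam))=o((np)^5)$. So a.a.s.\ some $5$-cycle has neither. Four consecutive vertices on it form a rigid path whose ends are at distance two, and Lemma~\ref{lem:rigid} applies.

Now let $p\ge n^{-3/5}$. Either hypothesis on $\mu$ forces $\lam\le\frac32\log n$. A.a.s.\ all degrees are at least $np/2$. Given $x\ne y$, expose their edges and choose disjoint subsets of $N(x)$ and $N(y)$ of size $\lfloor np/5\rfloor$ avoiding $x,y$. There are at least two edges between these subsets, except with probability $\exp(-\Omega(n^2p^3))$, and $n^2p^3\ge n^{1/5}$. Thus a.a.s.\ any two distinct vertices are joined by two walks of length $3$. Lemmas~\ref{lem:rigid} and~\ref{lem:poisson} complete the proof.
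\end{proof}

\subsection{Rational diagonality above the threshold}
In this subsection we show that rigid paths are the only obstruction.

\begin{prop}\label{prop:upper}
Suppose that $\lam\ge\frac54\log n$ and $p\to0$. Then a.a.s.\ $X=0$ implies that $G$ is rationally diagonal.
\end{prop}

We keep these assumptions on $p$ until the proposition is proved. We use the following special case of a theorem of Lei--Rinaldo. The symbol $\|\cdot\|$ denotes the operator norm of a matrix.

\begin{thm}[{\cite[Theorem~5.2]{LR}}]\label{thm:LR}
For every $r>0$ there is a constant $C_r$ such that, if $D\ge\max\{mp,\log m\}$, then the adjacency matrix $A$ of $G_{m,p}$ satisfies $\|A-\E A\|\le C_r\sqrt D$ with probability at least $1-m^{-r}$.
\end{thm}

Call a pair $\{x,y\}$ of distinct vertices \emph{thin} if $c(x,y)\le\lam/1000$. Call a walk $(x_0,x_1,x_2,x_3)$ \emph{critical} if $\{x_0,x_2\}$ and $\{x_1,x_3\}$ are two different thin pairs. Let $A$ be the adjacency matrix of $G$, and let $\one$ be the all-ones vector.

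\begin{lem}\label{lem:typ}
A.a.s.\ the following hold.
\begin{itemize}
\item[\rm(G1)] All degrees lie in $[np/2,2np]$, and $c(x,y)\le8\lam$ for all $x\ne y$.
\item[\rm(G2)] $\|A-p\one\one^T\|=O(\sqrt{np})$. For all $u,v$, the principal submatrix of $A-p\one\one^T$ on $(N(u)\cup N(v))\setminus\{u,v\}$ has norm $O(\sqrt\lam)$.
\item[\rm(G3)] Every vertex lies in at most four thin pairs.
\item[\rm(G4)] Every critical walk is an induced path.
\item[\rm(G5)] No pair is a skip of two different critical paths.
\end{itemize}
\end{lem}

\begin{proof}
The Chernoff bound gives (G1), and Theorem~\ref{thm:LR} gives the first part of (G2). For the second part, expose the edges at $u$ and $v$. Under (G1), the set in question has between $n^{1/2}$ and $4np$ vertices. Apply Theorem~\ref{thm:LR} with $D=4\lam$ and $r=6$, and sum over $u,v$.

Next fix a bounded set $U$ and $f\ge1$ different pairs in it. The number of vertices outside $U$ that are adjacent to both members of some pair is binomial with mean $(1+o(1))f\lam$, and is independent of the edges inside $U$. If all the pairs are thin, this number is at most $f\lam/1000$. By the Chernoff bound, that has probability at most $e^{-0.99f\lam}$. So a fixed configuration with $v$ vertices, $e$ edges and $f$ thin pairs has at most
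\[
n^vp^ee^{-0.99f\lam}=n^{v-e/2}\lam^{e/2}e^{-0.99f\lam}\le n^{v-e/2-1.23f}
\]
copies in expectation. It is absent a.a.s.\ if $v-e/2<1.23f$.

A violation of (G3) has $v=6$, $e=0$ and $f=5$. A violation of (G4) has $f=2$, and either $v=3$, $e\ge2$, or $v=4$, $e\ge4$. A violation of (G5) by two induced paths has $f=3$ and $v-e/2\le3$. Indeed, the first path contributes $5/2$. In the second, a new middle vertex for the common skip brings two new edges, and a new fourth vertex brings one. In every case $v-e/2<1.23f$.
\end{proof}

Fix a graph $G$ with (G1)--(G5) and without rigid paths, and fix $a,b,\ell$ with $d(a,b)\le\ell$. Put
\[
A_i=A+\lam^{-i}\,\mathrm{Id}.
\]
Give each walk $(x_0,\dots,x_\ell)$ from $a$ to $b$ a probability proportional to $\prod_{i=1}^\ell A_i(x_{i-1},x_i)$. This makes the walk a Markov chain, and we write $\bE$ for the expectation. The decreasing weights on stationary steps are there to handle edges that lie in few triangles.

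\begin{lem}\label{lem:cov}
There is $\eps=O(\lam^{-1/2})$ with the following property. Let $0\le s<i<i'<t\le\ell$, and condition on $x_s=u$ and $x_t=v$. Then all real functions $f,g$ satisfy
\[
2\bigl|\Cov(f(x_i),g(x_{i'}))\bigr|\le
\bE\Bigl[\Bigl(\eps+\frac{1_{\mathcal A}}{\sqrt2}\Bigr)f(x_i)^2\Bigr]
+\bE\Bigl[\Bigl(\eps+\frac{1_{\mathcal B}}{\sqrt2}\Bigr)g(x_{i'})^2\Bigr].
\]
The events $\mathcal A,\mathcal B$ are empty if $t-s>3$. If $t-s=3$, then $\mathcal A$ is the event that $(u,x_i,z,v)$ is critical for some $z$, and $\mathcal B$ is the event that $(u,z,x_{i'},v)$ is critical for some $z$.
\end{lem}

\begin{proof}
If $i'>i+1$, then $t-s>3$. By the Markov property we may then replace $g(x_{i'})$ by $\bE[g(x_{i'})\mid x_{i+1}]$, whose second moment is no larger. So assume that $i'=i+1$.

Put $j=i-s$, $k=t-i-1$ and $B=A_{i+1}$. Let $\alpha$ be row $u$ of $A_{s+1}\cdots A_i$, and let $\beta$ be column $v$ of $A_{i+2}\cdots A_t$. The law $\pi(x,y)$ of $(x_i,x_{i+1})$ is proportional to $\alpha(x)B(x,y)\beta(y)$. On the supports of its marginals $\pi_1,\pi_2$, define
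\begin{equation}\label{eq:M}
M(x,y)=\frac{\pi(x,y)}{\sqrt{\pi_1(x)\pi_2(y)}}
=\sqrt{\frac{\alpha(x)}{(B\beta)(x)}}\;B(x,y)\;\sqrt{\frac{\beta(y)}{(\alpha B)(y)}}.
\end{equation}
In terms of conditional probabilities, $M(x,y)^2=\pi(x\mid y)\,\pi(y\mid x)$.

\emph{Step 1: weighted walk counts.}
Let $W_h$ be any product of $h$ of the matrices $A_1,A_2,\dots$. By (G1), $W_2(w,w)\asymp np$, and $W_2(w,x)=O(\lam)$ for $x\ne w$. Also $W_2(w,x)=\Omega(\lam)$ unless $\{w,x\}$ is thin. Summing over a neighborhood and using (G3), we get $W_3(w,x)\asymp np\lam$ for all $w,x$. For $h\ge3$, a row of $W_h$ is a nonnegative combination of rows of some $W_3$. Its entries therefore agree up to an absolute constant factor.

Let $\bar\alpha$ be $1$, $\lam$ or $\min\alpha$ according as $j=1$, $j=2$ or $j\ge3$. Put $d_1=\lam$, and $d_h=np$ for $h\ge2$. The estimates above give
\begin{equation}\label{eq:alpha}
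\alpha(x)=O(\bar\alpha)\ \text{ unless $j=2$, $x=u$},\qquad
(\alpha B)(y)=\Omega(d_j\bar\alpha)\ \text{ unless $j=1$, $\{u,y\}$ is thin}.
\end{equation}
For $j=2$ we also have $\alpha(u)=O(\bar\alpha/p)$. Since $\pi(x\mid y)\le\alpha(x)/(\alpha B)(y)$, it follows that
\begin{equation}\label{eq:cond}
\pi(x\mid y)=O(1/\lam)\quad\text{unless $j=1$ and $\{u,y\}$ is thin}.
\end{equation}
The symmetric statements hold for $\beta$, $B\beta$ and $\pi(y\mid x)$, with $k,v$ in place of $j,u$.

\emph{Step 2: decomposition of $M$.}
Let $F$ consist of $u$, $v$ and the vertices forming a thin pair with one of them. By (G3), $|F|\le10$. We split $M$ into blocks according to $F$.

On the block whose rows and columns avoid $F$, substitute $B=p\one\one^T+(B-p\one\one^T)$ in~\eqref{eq:M}. The first term gives a matrix $R$ of rank at most one. By~\eqref{eq:alpha} and (G2), the second has norm $O(\sqrt\lam/\lam)$ if $j=k=1$, and $O(\sqrt{np}/\sqrt{d_jd_k})$ otherwise. Both bounds are $O(\lam^{-1/2})$.

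For a row $x\in F$, \eqref{eq:cond} gives
\[
\sum_{y\notin F}M(x,y)^2\le\max_{y\notin F}\pi(x\mid y)=O(1/\lam),
\]
and likewise for columns. So the two mixed blocks have norm $O(\lam^{-1/2})$.

Finally, let $x,y\in F$ and $M(x,y)\ne0$. By~\eqref{eq:cond} and its symmetric form, $M(x,y)^2=O(1/\lam)$ unless $j=k=1$ and both $\{u,y\}$ and $\{x,v\}$ are thin. Suppose that these two thin pairs coincide. Then the walk $(u,x,y,v)$ has the form $(u,u,v,v)$ or $(u,x,x,u)$. In the first case $(u,u,u,v)$ has $\lam$ times its weight, so $\pi(y\mid x)\le1/\lam$. In the second case $(u,u,x,u)$ has $\lam$ times its weight, so $\pi(x\mid y)\le1/\lam$. Again $M(x,y)^2\le1/\lam$.

The only remaining entries are those for which $j=k=1$ and $(u,x,y,v)$ is critical. Let $K$ be the matrix formed by these entries. Such a walk is an induced path by (G4), and it is not rigid. Hence
\begin{equation}\label{eq:K}
K(x,y)^2=\frac1{c(u,y)\,c(x,v)}\le\frac12.
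\end{equation}
By (G5), the at most ten nonzero entries of $K$ lie in different rows and different columns. We have shown that $\|M-K-R\|=O(\lam^{-1/2})$.

\emph{Step 3: identification of $R$.}
The unit vectors $\xi=\sqrt{\pi_1}$ and $\eta=\sqrt{\pi_2}$ satisfy $M\eta=\xi$ and $M^T\xi=\eta$. If $K(x,y)\ne0$, then Step 1 gives $\pi_1(x),\pi_2(y)=O(\lam/(np\lam))=O(1/\lam)$. So $K\eta$ and $K^T\xi$ have norm $O(\lam^{-1/2})$. Consequently $R\eta$, $R^T\xi$ and $\xi^TR\eta$ are within $O(\lam^{-1/2})$ of $\xi$, $\eta$ and $1$. As $R$ has rank one, $R=(R\eta)(R^T\xi)^T/(\xi^TR\eta)$. Therefore
\[
\|M-\xi\eta^T-K\|\le\eps,\qquad\eps=O(\lam^{-1/2}).
\]
The covariance equals $\tilde f^T(M-\xi\eta^T)\tilde g$, where $\tilde f=f\sqrt{\pi_1}$ and $\tilde g=g\sqrt{\pi_2}$. The lemma follows from~\eqref{eq:K} and the inequality $2|qq'|\le q^2+q'^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
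By Lemma~\ref{lem:typ} and Proposition~\ref{prop:red}, it suffices to show that $\Delta_\ell(a,b)$ is spherical over $\R$ for the graph fixed above.

For $J\subset\{1,\dots,\ell-1\}$, let $\mathcal H_J$ be the space of real functions of the walk that depend only on the $x_h$ with $h\notin J$. Use the inner product $\langle f,g\rangle=\bE[fg]$, and let $\bE_J$ be the orthogonal projection onto $\mathcal H_J$. The reduced cochains of $\Delta_\ell(a,b)$ of dimension $\ell-2-m$ form the space $\bigoplus_{|J|=m}\mathcal H_J$. The coboundary and its adjoint are
\[
(\delta f)_I=\sum_{i\notin I}\sigma(i,I)f_{I\cup\{i\}},\qquad
(\delta^*f)_{I'}=\sum_{i\in I'}\sigma(i,I'\setminus\{i\})\,\bE_{I'}f_{I'\setminus\{i\}},
\]
where $\sigma(i,I)=(-1)^{\#\{h\notin I\,\mid\,1\le h<i\}}$. We show that $\delta f=\delta^*f=0$ forces $f=0$ when $m\ge1$.

Expand $\|\delta f\|^2+\|\delta^*f\|^2$. The square terms of $\|\delta f\|^2$ add up to $m\|f\|^2$, and we discard those of $\|\delta^*f\|^2$. The cross terms in both are indexed by a set $I$ of size $m-1$ and indices $i<i'$ outside $I$, and they have opposite signs. With $I'=I\cup\{i,i'\}$, this gives
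\begin{equation}\label{eq:garland}
\|\delta f\|^2+\|\delta^*f\|^2\ge m\|f\|^2-\sum_{I,\,i<i'}2\,\bE\Bigl|\Cov\bigl(f_{I\cup\{i'\}},f_{I\cup\{i\}}\bigm|x_h,\ h\notin I'\bigr)\Bigr|.
\end{equation}
Under this conditioning, $f_{I\cup\{i'\}}$ is a function of $x_i$, and $f_{I\cup\{i\}}$ is a function of $x_{i'}$. By the Markov property they are independent unless every index strictly between $i$ and $i'$ lies in $I$. In that case we apply Lemma~\ref{lem:cov}, taking $\{s+1,\dots,t-1\}$ to be the maximal interval in $I'$ that contains $i$ and $i'$.

Fix $J$ and $h\in J$. The function $f_J$ occurs in at most two of these terms with $I=J\setminus\{h\}$, because the other index must be the nearest one outside $J$ on the left or on the right of $h$. The exceptional events attached to $f_J$ in these two terms are empty or are, respectively,
\begin{align*}
&\{(x_{h-2},x_{h-1},z,x_{h+1})\text{ is critical for some }z\},\\
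&\{(x_{h-1},z,x_{h+1},x_{h+2})\text{ is critical for some }z\}.
\end{align*}
Both paths have the skip $\{x_{h-1},x_{h+1}\}$. They are different, since $x_{h-1}$ is an inner vertex of the first and an end of the second. By (G5), the two events are disjoint. Hence the pair $(J,h)$ contributes at most $(2\eps+2^{-1/2})\|f_J\|^2$ to the sum in~\eqref{eq:garland}, and
\[
\|\delta f\|^2+\|\delta^*f\|^2\ge m\bigl(1-2^{-1/2}-2\eps\bigr)\|f\|^2.
\]
The coefficient is positive once $n$ exceeds a bound independent of $\ell$. Thus there are no nonzero harmonic cochains below the top dimension, and the reduced real homology vanishes there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q} and Corollary~\ref{cor:window}]
Passing to subsequences, we may assume that $\mu\to\mu_0\in[0,\infty]$, and that $p$ either tends to zero or is bounded away from zero. In the latter case $\mu_0=0$, and Theorem~\ref{thm:Z} applies. If $\mu_0=\infty$, Proposition~\ref{prop:lower} applies.

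Suppose that $p\to0$ and $\mu_0<\infty$. Since $np\to\infty$, the identity
\[
\mu=\tfrac12n(np)^3e^{-2\lam}=\tfrac12n^{5/2}\lam^{3/2}e^{-2\lam}
\]
shows that $\lam\ge\frac54\log n$ for large $n$. By Propositions~\ref{prop:lower} and~\ref{prop:upper} and by~\eqref{eq:EX}, the events $X=0$, $\rk\MH_{2,3}(G)=0$ and ``$G$ is rationally diagonal'' agree a.a.s., and their probability tends to $e^{-\mu_0}$. This proves the theorem. The same identity shows that $\mu$ tends to $\infty$, $\frac12(5/4)^{3/2}e^{-2c}$ and $0$ in the three cases of the corollary.
\end{proof}

\subsection{Vanishing of integral homology in bounded length}
It remains to prove Theorem~\ref{thm:L}. Homology is now integral. For $T_1,\dots,T_k\subset V$, let $Q(T_1,\dots,T_k)$ be the complex whose simplices are the sets $\{(x_i,i)\mid i\in I\}$, where $I\subset\{1,\dots,k\}$, $x_i\in T_i$, and $x_i\simeq x_{i+1}$ whenever $i,i+1\in I$. Call it \emph{spherical} if its reduced homology vanishes outside degree $k-1$. This includes the complex $\{\emptyset\}$ for $k=0$.

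A \emph{$q$-random subset} contains each element independently with probability $q$. Let $U_1,U_2,\dots$ be disjoint subsets of $V$, each of size at least $m\ge10$. Let $U_1^\circ$ be a $p$-random subset of $U_1$, independent of the edges between the $U_i$. For $S\subset U_k$, put
\[
Q_1(S)=Q(U_1^\circ\cap S),\qquad Q_k(S)=Q(U_1^\circ,U_2,\dots,U_{k-1},S)\quad(k\ge2).
\]

\begin{lem}\label{lem:sprinkle}
Let $q\ge p/2$, and let $S$ be an independent $q$-random subset of $U_k$. Then $Q_k(S)$ fails to be spherical with probability at most $\eps_k=n^{3k}e^{-mp^2/20}$.
\end{lem}

\begin{proof}
For $k=1$ the failure probability is at most $(1-p^2/2)^m$. Assume the statement for $k$, and let $S$ be a $q$-random subset of $U_{k+1}$. The sets $S_y=N(y)\cap U_k$, for $y\in U_{k+1}$, are independent $p$-random subsets. The complex $Q_{k+1}(S)$ is obtained from $Q_k(U_k)$ by attaching a cone over $Q_k(S_y)$ for each $y\in S$.

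For $T\subset U_k$, let $Z(T)$ be the group of reduced $(k-1)$-cycles of $Q_k(T)$, and put $Z=Z(U_k)$. Except with probability $(n+1)\eps_k$, the complex $Q_k(U_k)$ and all the $Q_k(S_y)$ are spherical. In that case the exact sequence of the pair $(Q_{k+1}(S),Q_k(U_k))$ shows that $Q_{k+1}(S)$ is spherical provided that
\begin{equation}\label{eq:span}
Z=\sum_{y\in S}Z(S_y).
\end{equation}

Condition on $U_1^\circ$ and on the edges among $U_1,\dots,U_k$. Call $T\subset U_k$ \emph{good} if $Q_k(T)$ is spherical. By Markov's inequality, except with probability $2\eps_k$, a $(p/2)$-random subset is good with conditional probability at least $1/2$. Assume this from now on. Let $B$ be a subgroup of $Z$. Let $\nu$ denote either the rank or, if $Z/B$ is finite, the composition length. We claim that
\begin{equation}\label{eq:decr}
\E\,\nu\bigl(Z/(B+Z(S_y))\bigr)\le(1-p/4)\,\nu(Z/B).
\end{equation}

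For $T\subset U_k$, let $Y(T)$ be the group of $(k-1)$-chains of $Q_k(T)$ whose boundary lies in $Q_k(\emptyset)$. Then $Y(T)=\bigoplus_{x\in T}Y(\{x\})$ and $Z(T)=Z\cap Y(T)$. If $T'$ is good, every $(k-2)$-cycle of $Q_k(\emptyset)$ bounds in $Q_k(T')$, so $Y(U_k)=Z+Y(T')$. Hence, for all $T\supset T'$,
\begin{equation}\label{eq:iso}
Z/(B+Z(T))\cong Y(U_k)/(B+Y(T)).
\end{equation}
Couple $S_y$ so that it contains two independent $(p/2)$-random subsets $T'$ and $T''$. Suppose that $T'$ is good. By~\eqref{eq:iso}, the group $H=Y(U_k)/(B+Y(T'))$ is a quotient of $Z/B$. It is generated by the images of the groups $Y(\{x\})$. Add these images in a fixed order, and let $\nu_x$ be the increase in $\nu$ at step $x$. Then $\sum_x\nu_x=\nu(H)$. Leaving out earlier steps can only enlarge an increase, so the image of $Y(T'')$ has $\nu$ at least $\sum_{x\in T''}\nu_x$. This sum has mean $(p/2)\nu(H)$. Applying~\eqref{eq:iso} to $T=T'\cup T''$, and using that $T'$ is good with probability at least $1/2$, we obtain~\eqref{eq:decr}.

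Now expose the vertices $y\in U_{k+1}$ one at a time, adding $Z(S_y)$ to $B$ when $y\in S$, and starting with $B=0$. Since $q\ge p/2$, each step multiplies the expectation of $\nu(Z/B)$ by at most $1-p^2/8$. For the first half of the vertices take $\nu=\rk$, whose initial value is at most $n^k$. After them $Z/B$ is finite, except with probability $n^ke^{-mp^2/20}$.

The group $Z/B$ embeds in the cokernel of the boundary map on $k$-chains of the complex built so far. This map has at most $n^{k+1}$ columns, each of Euclidean norm $\sqrt{k+1}$. The order of the torsion subgroup of its cokernel divides every nonzero minor of maximal size. By Hadamard's inequality this order is at most $(k+1)^{n^{k+1}/2}$. So a finite $Z/B$ has composition length at most $n^{k+2}$. Taking $\nu$ to be the length for the second half of the vertices, we obtain~\eqref{eq:span}, except with a further probability $n^{k+2}e^{-mp^2/20}$. The total failure probability is at most
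\[
(n+3)\eps_k+2n^{k+2}e^{-mp^2/20}\le\eps_{k+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Note that $400L^2\log n\le n$. Partition $V$ into sets $U_1,\dots,U_L$ of sizes at least $\lfloor n/L\rfloor$. Write $Q^{a,b}(T_s,\dots,T_t)$ for the complex $Q(T_s,\dots,T_t)$ with the first set intersected with $N[a]$ and the last with $N[b]$. A.a.s.\ $G$ has diameter at most two, and then
\begin{equation}\label{eq:DeltaQ}
\Delta_\ell(a,b)=Q^{a,b}(V,\dots,V)\qquad(\ell\ge2,\ \text{with $\ell-1$ entries}).
\end{equation}

Let $1\le s\le t\le L$, let $F\subset V$ have at most $L+1$ elements, and let $a,b\in F$. The sets $U_i\setminus F$ have size at least $m=n/(2L)$. By Lemma~\ref{lem:sprinkle}, the complex
\begin{equation}\label{eq:base}
Q^{a,b}(U_s\setminus F,\dots,U_t\setminus F)
\end{equation}
is spherical except with probability $n^{3L}e^{-\lam/(40L)}\le n^{-7L}$. (The two end conditions are dependent only when $s=t$ and $a=b$. Then we only need a $p$-random subset to be nonempty, and the bound still holds.) There are at most $n^{L+4}$ choices of $s,t,F,a,b$, so a.a.s.\ all the complexes~\eqref{eq:base} are spherical.

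On this event we prove the following by induction on $t-s$: \emph{if $a,b\in F$, $|F|+t-s\le L+1$, and $T_i\supset U_i\setminus F$ for all $i$, then $Q^{a,b}(T_s,\dots,T_t)$ is spherical.} Start from~\eqref{eq:base} and add the missing vertices one at a time. If $T'_s,\dots,T'_t$ are the current sets, a vertex $w$ added in position $i$ has link
\[
Q^{a,w}(T'_s,\dots,T'_{i-1})*Q^{w,b}(T'_{i+1},\dots,T'_t),
\]
where a factor with no entries is $\{\emptyset\}$. Both factors are spherical, by the induction hypothesis applied to $F\cup\{w\}$. So the reduced homology of the link is concentrated in degree $t-s-1$. Attaching a cone over it creates no homology below degree $t-s$, which completes the induction.

Taking $F=\{a,b\}$ and $T_i=V$, and using~\eqref{eq:DeltaQ}, we find that every $\Delta_\ell(a,b)$ with $\ell\le L$ is spherical over $\Z$. Proposition~\ref{prop:red} gives the theorem.
\end{proof}

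\begin{thebibliography}{99}
\bibitem{AHK} Y.~Asao, Y.~Hiraoka and S.~Kanazawa, Girth, magnitude homology and phase transition of diagonality, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 154 (2024). Theorem numbers refer to arXiv:2101.09044.
\bibitem{AI} Y.~Asao and K.~Izumihara, Geometric approach to graph magnitude homology, \emph{Homology Homotopy Appl.} 23 (2021), 297--310.
\bibitem{CX} A.~Chan and B.~Xing, On representation-theoretic and homological properties of distance algebras of finite graphs, arXiv:2611.22478.
\bibitem{CTV} A.~Conca, N.~V.~Trung and G.~Valla, Koszul property for points in projective spaces, \emph{Math. Scand.} 89 (2001), 201--216.
\bibitem{DJ} J.~Dymara and T.~Januszkiewicz, Cohomology of buildings and of their automorphism groups, \emph{Invent. Math.} 150 (2002), 579--627.
\bibitem{Ga} H.~Garland, $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups, \emph{Ann. of Math.} 97 (1973), 375--423.
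\bibitem{GM} C.~Giusti and G.~Menara, Eulerian magnitude homology: subgraph structure and random graphs, arXiv:2403.09248.
\bibitem{Gu} Y.~Gu, Graph magnitude homology via algebraic Morse theory, arXiv:1809.07240.
\bibitem{HW17} R.~Hepworth and S.~Willerton, Categorifying the magnitude of a graph, \emph{Homology Homotopy Appl.} 19 (2017), 31--60.
\bibitem{HKP} C.~Hoffman, M.~Kahle and E.~Paquette, The threshold for integer homology in random $d$-complexes, \emph{Discrete Comput. Geom.} 57 (2017), 810--823.
\bibitem{IM} S.~O.~Ivanov and L.~Mukoseev, On diagonal digraphs, Koszul algebras and triangulations of homology spheres, arXiv:2405.04748.
\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.
\bibitem{Ka} M.~Kahle, Sharp vanishing thresholds for cohomology of random flag complexes, \emph{Ann. of Math.} 179 (2014), 1085--1107.
\bibitem{Ko} J.~Koizumi, Magnitude homology of tope graphs, arXiv:2607.11863.
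\bibitem{LR} J.~Lei and A.~Rinaldo, Consistency of spectral clustering in stochastic block models, \emph{Ann. Statist.} 43 (2015), 215--237.
\bibitem{L19} T.~Leinster, The magnitude of a graph, \emph{Math. Proc. Cambridge Philos. Soc.} 166 (2019), 247--264.
\bibitem{MNST} R.~Misawa, Y.~Nishimura, T.~Saito and Y.~Tanaka, Combinatorial criteria for diagonality in magnitude homology, arXiv:2611.36993.
\bibitem{TY} Y.~Tajima and M.~Yoshinaga, Causal order complex and magnitude homotopy type of metric spaces, \emph{Int. Math. Res. Not.} (2024), no.~4, 3176--3222.
\end{thebibliography}

\end{document}
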